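\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of interior and boundary regularity for strongly nonhomogeneous $p,q$-fractional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
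\maketitle

\begin{abstract}
We give short, self-contained proofs of the interior and the global H\"older regularity theorems of Giacomoni, Kumar and Sreenadh for weak solutions of $(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=f$, where $2\le q\le p<\infty$ and $0<s_2\le s_1<1$. The regularity comes from the monotonicity of the operator and a telescoping sum of first differences. No Caccioppoli inequality, De Giorgi or Moser iteration, Besov embedding or bootstrap on the exponent is used, and the solution is not assumed to be bounded or continuous. The global theorem is proved without any interior estimate.

\medskip
\noindent\textbf{Key words:} Fractional $(p,q)$-Laplacian, interior and boundary H\"older continuity, comparison principle, finite differences.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35B65, 35R11, 35J60, 35D30.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the H\"older regularity theory of the problem
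\begin{equation*}
(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=f\quad\text{in }\Om. \tag{$\mathcal P$}\label{P}
\end{equation*}
Throughout, $\Om\subset\R^N$ is a bounded domain with $C^{1,1}$ boundary, $2\le q\le p<\infty$, $0<s_2\le s_1<1$, $f\in L^\infty_{\rm loc}(\Om)$, and
\[
(-\Delta)^s_pu(x)=2\lim_{\vep\to0}\int_{|y-x|>\vep}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,dy .
\]
The main result of Giacomoni, Kumar and Sreenadh \cite[Theorems 2.2 and 2.3]{GKS} has two parts. Local weak solutions of \eqref{P} belong to $C^{0,\sg}_{\rm loc}(\Om)$ for all $\sg<\min\{1,\frac{ps_1}{p-1}\}$. If $f$ is bounded, solutions vanishing outside $\Om$ belong to $C^{0,\sg}(\overline\Om)$ for all $\sg<s_1$. We prove both parts, with their estimates.

For the fractional Laplacian, the optimal boundary regularity is due to Ros-Oton and Serra \cite{RS}. For the fractional $p$-Laplacian, Di Castro, Kuusi and Palatucci \cite{DKP} obtained local boundedness and H\"older continuity by De Giorgi's method, and Iannizzotto, Mosconi and Squassina \cite{IMS} reached the boundary by means of barriers. Brasco, Lindgren and Schikorra \cite{BLS} found the above range of interior exponents through two successive Moser iterations on difference quotients.

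The proof in \cite{GKS} carries all these steps over to the nonhomogeneous operator. It consists of a Caccioppoli inequality and a De Giorgi iteration, the two Moser iterations in Besov spaces, a barrier obtained by flattening the boundary and based on \cite{AGW}, and a patching of interior and boundary estimates. Further ranges of exponents are treated in \cite{GKS2,GL}.

A more direct approach to the interior estimate was found by Biswas and Topp \cite{BT}, who adapted the Ishii--Lions method \cite{IL,BCI}; see also Biswas and Sen \cite{BS}. It covers the fractional $(p,q)$-Laplacian and reaches the endpoint exponent, including Lipschitz continuity when $ps_1>p-1$, which we do not pursue. That approach starts from a continuous viscosity solution, so for weak solutions it still rests on the De Giorgi theory. It draws its gain from a second order expansion on a cone of directions, and it raises the H\"older exponent by a bootstrap. For the fractional $p$-Laplacian of critical order, Xiao \cite{X} recently obtained the gain on the cone by a reflection, taking the H\"older estimates of \cite{BT} as input.

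Our proof rests on the following observation. The difference $w=u(\cdot+h)-u$ satisfies
\begin{equation}\label{tele}
w(y)+w(y+h)+\dots+w(y+(n-1)h)=u(y+nh)-u(y).
\end{equation}
Suppose that $h$ maximizes a H\"older quotient of order $\sg<1$, and let $M=\sup w$. The right side of \eqref{tele} is then at most $n^\sg M$, which is less than $nM$. So $w$ falls a fixed fraction below $M$ on a fixed portion of every ball of radius $n|h|$. At a maximum point of $w$ the nonlocal operator detects this set, and the equation gives $M^{p-1}|h|^{-ps_1}\le C$. This is the sharp exponent, reached in one step. For the Dirichlet problem the argument can be run with $n=2$ directly in the weak formulation. In the interior we maximize a weighted and regularized H\"older quotient. Its maximum is finite for every bounded function and controls its own localization error, so neither continuity nor a bootstrap is needed.

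The remaining ingredients are known ideas, which we prove in the form needed. Doubling the variables comes from \cite{IL,BCI,BT}, and \cite{BT} is the closest earlier work. The use of a set of positive measure at a contact point goes back to Silvestre \cite{S}. The barrier blowing up on a sphere in Proposition \ref{bdd} is modelled on Caffarelli and Silvestre \cite[Theorem 5.1]{CS}. Lemma \ref{touch} is a version of the fact that weak solutions are viscosity solutions \cite{KKL}, and the one-dimensional identity in Lemma \ref{half} is from \cite{IMS}. Comparing a solution with its translates is the classical device of Haar and Rad\'o, and the final dyadic summation is that of Marchaud's inequality.

\section{Preliminaries and main results}

\subsection{Notation}

We write $t_+=\max\{t,0\}$, $[t]^{l-1}=|t|^{l-2}t$ and $d(x)={\rm dist}(x,\R^N\setminus\Om)$. The pair $(l,s)$ runs over the two pairs $(p,s_1)$ and $(q,s_2)$, and we set
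\[
G(t,z)=\sum_{(l,s)}\frac{[t]^{l-1}}{|z|^{N+ls}},\qquad
g(M,r)=\sum_{(l,s)}\frac{M^{l-1}}{r^{ls}},\qquad
L_\vep v(x)=2\int_{|z|>\vep}G(v(x)-v(x+z),z)\,dz .
\]
The function $G$ is odd and increasing in $t$. Since $l\ge2$, we have the elementary inequalities
\begin{equation}\label{elem}
2^{2-l}(a-b)^{l-1}\le[a]^{l-1}-[b]^{l-1}\le(l-1)\max\{|a|,|b|\}^{l-2}(a-b)\qquad\text{for }a\ge b.
\end{equation}
We put $\ka=2(1-s_1)$, so that $0<\ka\le l(1-s)$. Given the H\"older exponent $\sg$, we put
\[
e=e(l,s)=\sg(l-1)-ls=-\sg-l(s-\sg).
\]
As a smooth distance to $\partial B_R$ we use $D_R(x)=(R^2-|x|^2)/(2R)$. In $B_R$ it satisfies
\begin{equation}\label{D}
0<D_R(x)\le R-|x|,\qquad|\na D_R|\le1,\qquad D_R\,|\na^2D_R|\le1 .
\end{equation}
The positive constants $c,C$ depend only on $N,p,s_1,\sg$ and, in Subsection \ref{secbd}, on $\Om$. Constants $C_\de$ may also depend on $\de$.

\subsection{Function spaces}

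For $U\subset\R^N$ open, $W^{s,l}(U)$ consists of the $u\in L^l(U)$ with $\int_U\int_U|u(x)-u(y)|^l|x-y|^{-N-ls}dxdy<\infty$. Let
\[
\W(U)=W^{s_1,p}(U)\cap W^{s_2,q}(U),\qquad \W_0(\Om)=\{u\in\W(\R^N):u=0\text{ a.e. outside }\Om\}.
\]
These are the spaces of \cite{GKS}. Indeed, for $s_2<s_1$ H\"older's inequality gives $\W_{\rm loc}(\Om)=W^{s_1,p}_{\rm loc}(\Om)$ and $\W_0(\Om)=W^{s_1,p}_0(\Om)$, while for $s_1=s_2$ the intersection is used there as well.

The tail space $L^{l-1}_{ls}(\R^N)$ is defined by the condition $\int_{\R^N}|u|^{l-1}(1+|x|)^{-N-ls}dx<\infty$, and
\[
T_{l-1,ls}(u;x_0,R)=\Big(R^{ls}\int_{|y-x_0|>R}\frac{|u(y)|^{l-1}}{|y-x_0|^{N+ls}}\,dy\Big)^{1/(l-1)}.
\]

\subsection{Statements of main results}

\begin{Definition}
A \emph{local weak solution} of \eqref{P} is a function $u\in\W_{\rm loc}(\Om)\cap L^{p-1}_{ps_1}(\R^N)\cap L^{q-1}_{qs_2}(\R^N)$ such that
\begin{equation}\label{weak}
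\int_{\R^N}\int_{\R^N}G(u(x)-u(y),x-y)\,(\zeta(x)-\zeta(y))\,dxdy=\int_\Om f\zeta\,dx
\end{equation}
for all $\zeta\in\W(\Om)$ with compact support in $\Om$, extended by zero. For $f\in L^\infty(\Om)$, a \emph{solution of the Dirichlet problem} is a function $u\in\W_0(\Om)$ satisfying \eqref{weak} for all $\zeta\in\W_0(\Om)$. In each case we call the admissible $\zeta$ \emph{test functions}.
\end{Definition}

The integrals in \eqref{weak} converge absolutely, and $-u$ is a solution with datum $-f$.

\begin{Theorem}[Interior regularity]\label{thmint}
Let $u$ be a local weak solution of \eqref{P}, and let $\sg\in(0,1)$ satisfy $\sg\le\frac{ps_1}{p-1}$. Then $u\in C^{0,\sg}_{\rm loc}(\Om)$. If $B_R(x_0)\Subset\Om$ and $R<1$, then
\begin{equation}\label{estint}
[u]_{C^\sg(B_{R/2}(x_0))}\le C(N,p,s_1,\sg)\,R^{-\sg}H,
\end{equation}
where
\[
H=1+\|u\|_{L^\infty(B_R(x_0))}+\sum_{(l,s)}T_{l-1,ls}(u;x_0,R)+\|f\|_{L^\infty(B_R(x_0))}^{1/(p-1)}<\infty .
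\]
\end{Theorem}

\begin{Theorem}[Boundary regularity]\label{thmbd}
Let $f\in L^\infty(\Om)$ and let $u\in\W_0(\Om)$ solve the Dirichlet problem for \eqref{P}. Then, for every $\sg\in(0,s_1)$, we have $u\in C^{0,\sg}(\overline\Om)$ and
\[
\|u\|_{C^{0,\sg}(\overline\Om)}\le C(\Om,N,p,s_1,\sg)\,\big(1+\|f\|_{L^\infty(\Om)}\big)^{1/(p-1)}.
\]
\end{Theorem}

\begin{Remark}
These statements contain \cite[Theorems 2.2 and 2.3]{GKS}. The interior bound there, given for $\sg<s_1$, is $(CK_2)^{i}(1+[u]_{W^{s_1,p}(B_R(x_0))})^{2-\sg/s_1}$. Here $i$ is a positive integer, and $K_2$ is obtained from $H$ by raising each summand to a power at least one. Thus $H\le5K_2$, and \eqref{estint} implies that bound. The factor $R^{-\sg}$ is forced by scaling. In \cite{GKS} the dependence on $R$ is left inside $C$, which it enters through the parameter $h_0$ of the proof.
\end{Remark}

\section{Regularity results}

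We begin with two simple lemmas, which serve both in the interior and at the boundary.

\begin{Lemma}\label{smooth}
Let $0<\de\le1$, and let $\Psi\in C^2(B_{\de r}(x))$ satisfy $r|\na\Psi|+r^2|\na^2\Psi|\le M$. Then, for $0<\vep<\de r$,
\[
\Big|\int_{\vep<|z|<\de r}\frac{[\Psi(x)-\Psi(x+z)]^{l-1}}{|z|^{N+ls}}\,dz\Big|\le C\de^\ka M^{l-1}r^{-ls}.
\]
\end{Lemma}

\begin{proof}
Let $a=\Psi(x)-\Psi(x+z)$ and $b=\Psi(x-z)-\Psi(x)$. Then $|a|,|b|\le M|z|/r$ and $|a-b|\le M|z|^2/r^2$. The numerators at $z$ and $-z$ add up to $[a]^{l-1}-[b]^{l-1}$, whose modulus is at most $(l-1)M^{l-1}(|z|/r)^l$ by \eqref{elem}. Integrating gives the claim.
\end{proof}

To a solution $u$ and a measurable $\Psi:\R^N\to\R\cup\{+\infty\}$ which is bounded below, we associate
\begin{equation}\label{assoc}
E=\{u>\Psi\},\qquad v=\min\{u,\Psi\},\qquad\zeta=\min\{u-v,1\}.
\end{equation}
If $x\in E$, then $v(x)=\Psi(x)$. Hence, in bounding $L_\vep v(x)$ from below, we may replace $v(x+z)$ by whichever of $\Psi(x+z)$ and $u(x+z)$ is convenient.

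\begin{Lemma}[Comparison]\label{comp}
Suppose that $\zeta$ is a test function and that $f\le F$ a.e. in $E$. Suppose that there is a constant $F'>F$ such that, for all small $\vep>0$, we have $L_\vep v\ge F'$ a.e. in $E$. Then $u\le\Psi$ a.e.
\end{Lemma}

\begin{proof}
If $\zeta(x)>\zeta(y)$, then $u(x)-u(y)>v(x)-v(y)$. Since $G$ is odd and increasing,
\begin{align*}
&\iint_{|x-y|>\vep}G(u(x)-u(y),x-y)(\zeta(x)-\zeta(y))\,dxdy\\
&\qquad\ge\iint_{|x-y|>\vep}G(v(x)-v(y),x-y)(\zeta(x)-\zeta(y))\,dxdy=\int\zeta L_\vep v\ge F'\int\zeta .
\end{align*}
Fubini's theorem applies because $|v|\le|u|+{\rm const}$ and $\zeta$ is bounded with bounded support. As $\vep\to0$, the left side tends to $\int f\zeta\le F\int\zeta$. Hence $\zeta=0$.
\end{proof}

\begin{Proposition}[Local boundedness]\label{bdd}
Every local weak solution of \eqref{P} belongs to $L^\infty_{\rm loc}(\Om)$.
\end{Proposition}

\begin{proof}
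After a translation, let $B_{2R}\Subset\Om$ with $R<1$. Set $D=D_R$ and $\beta=N/(1-s_1)$. For $\Ga\ge1$ take $\Psi=\Ga D^{-\beta}\ge\Ga$ in $B_R$ and $\Psi=+\infty$ elsewhere. It suffices to show that $u\le\Psi$ for large $\Ga$, since the same then holds for $-u$. By \eqref{D}, for $x\in B_R$,
\begin{equation}\label{Psi}
D(x)|\na\Psi|+D(x)^2|\na^2\Psi|\le C\Psi(x)\quad\text{in }B_{D(x)/2}(x).
\end{equation}

We first check that $\zeta$ is a test function. If $\zeta(x)>\zeta(y)$, then $x\in E$ and
\[
\zeta(x)-\zeta(y)\le|u(x)-u(y)|+\min\{1,C\Psi(x)|x-y|/D(x)\}.
\]
This follows from \eqref{Psi} if $|x-y|<D(x)/2$, and from $0\le\zeta\le1$ otherwise. The $l$-th power of the minimum, integrated against $|x-y|^{-N-ls}dy$, is a constant multiple of
\[
(\Psi(x)/D(x))^{ls}\le\Psi(x)^{(1+1/\beta)ls}\le\Psi(x)^l\le u(x)^l,
\]
which is integrable on $E$. So $\zeta\in\W(B_{2R})$, and $\zeta$ vanishes outside $B_R$.

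Now let $x\in E$. By \eqref{elem}, $[\Psi(x)-u(x+z)]^{l-1}\ge2^{2-l}\Psi(x)^{l-1}-|u(x+z)|^{l-1}$. Also $1+|x+z|\le3|z|/\rho$ when $|z|>\rho$ and $\rho\le1$. Therefore
\[
L_\rho v(x)\ge\sum_{(l,s)}\big(2c\,\Psi(x)^{l-1}-A\rho^{-N}\big)\rho^{-ls}\qquad\text{for }0<\rho\le1,
\]
where $A<\infty$ depends on the tail integrals of $u$, but not on $x$, $\rho$ or $\Ga$. Let $\de\le1/2$ and $\Ga\ge A/(c\de^N)$. For $\de D(x)\le\rho\le1$ we have $\Psi(x)^{l-1}\ge\Ga\de^N\rho^{-N}$, and so $L_\rho v(x)\ge c\,g(\Psi(x),\rho)$. For $\vep<\de D(x)$, Lemma \ref{smooth} and \eqref{Psi} then give
\[
L_\vep v(x)\ge c\,g(\Psi(x),\de D(x))-C\de^\ka g(\Psi(x),D(x))\ge\tfrac c2\,g(\Psi(x),D(x)),
\]
once $\de$ is fixed with $C\de^\ka\le c/2$. Thus $L_\vep v\ge c\Ga/2$ in $E$ for all $\vep\le1$, and Lemma \ref{comp} applies for large $\Ga$.
\end{proof}

\subsection{Interior regularity}

For a local weak solution $u$ and $x\in\Om$, set $u^*(x)=\lim_{\rho\to0}\esssup_{B_\rho(x)}u$ and $u_*=-(-u)^*$. These are finite by Proposition \ref{bdd}. The functions $u^*$ and $-u_*$ are upper semicontinuous, $u_*\le u^*$ everywhere, and $u_*\le u\le u^*$ a.e.

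\begin{Lemma}\label{touch}
Let $f\le F$ in $B_{r/2}(\bx)\Subset\Om$. Let $\phi\in C^2(B_{r/2}(\bx))$ satisfy $r|\na\phi|+r^2|\na^2\phi|\le M$, where $M>0$. Suppose that $u^*\le\phi$ in this ball, with equality at $\bx$. Then, for $0<\de\le1/4$,
\[
2\int_{|z|>\de r}G(u^*(\bx)-u(\bx+z),z)\,dz\le F+C\de^\ka g(M,r).
\]
\end{Lemma}

\begin{proof}
The function $I(x,t)=2\int_{|y-x|>\de r}G(t-u(y),y-x)\,dy$ is continuous, by dominated convergence. For $0<\tau<r/4$ take $\Psi(x)=\phi(x)+M(|x-\bx|^2-\tau^2)/r^2$ in $B_{r/2}(\bx)$ and $\Psi=+\infty$ elsewhere. Up to a null set $E\subset B_\tau(\bx)$, so $\zeta$ is a test function. By Lemma \ref{smooth},
\[
L_\vep v(x)\ge I(x,\Psi(x))-C\de^\ka g(M,r)\qquad\text{for a.e. }x\in E\text{ and all }\vep<\de r .
\]
Since $\Psi(\bx)<u^*(\bx)$, we have $|E|>0$. Lemma \ref{comp} therefore forces $\inf_{x\in B_\tau(\bx)}I(x,\Psi(x))\le F+C\de^\ka g(M,r)$. Let $\tau\to0$.
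\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmint}}]
Let $x_0=0$, $B=B_{3R/4}$ and $D=D_{3R/4}$. For $\eta>0$ define
\[
\omega(x,y)=\Big(\frac{|x-y|^2+\eta^2}{D(x)D(y)}\Big)^{\sg/2},\qquad
\La=\sup_{x,y\in B}\frac{u^*(x)-u_*(y)}{\omega(x,y)}<\infty .
\]
We show that $\La\le CH$. Since $D\ge R/5$ in $B_{R/2}$, letting $\eta\to0$ then gives $u^*=u_*$ in $B_{R/2}$, together with \eqref{estint}.

\textit{Step I: The maximum point.}
We may assume $\La\ge H$. The quotient is upper semicontinuous and tends to zero at the boundary of $B\times B$, so $\La$ is attained at some $(\bx,\by)$. Set
\[
h=\bx-\by,\quad r=\sqrt{|h|^2+\eta^2},\quad\rho=\sqrt{D(\bx)D(\by)},\quad\theta=r/\rho,\quad M=u^*(\bx)-u_*(\by).
\]
The case $h=0$ is allowed. We have
\begin{equation}\label{M}
M=\La\theta^\sg\le2H .
\end{equation}
Fix an integer $n=n(\sg)\ge2$ with $(4n)^\sg\le n/2$. By \eqref{M} we may assume $\theta\le1/(2n+4)$.

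Both $D(\bx)$ and $D(\by)$ are within $r\le\rho/8$ of $\rho$. Hence the set $U=B_{\rho/2}(\bx)\cup B_{\rho/2}(\by)$ lies in $B$, and $D\ge\rho/4$ on it. In particular $D(\bx)/D(\bx+z)\le1+4|z|/\rho$ for $|z|<\rho/2$, and likewise at $\by$. The definition of $\La$ now gives
\begin{align}
u^*(x)-u_*(y)&\le M\Big(\frac{4\sqrt{|x-y|^2+\eta^2}}{r}\Big)^\sg&&\text{for }x,y\in U,\label{growth}\\
u(\bx+z)-u(\by+z)&\le M(1+4|z|/\rho)&&\text{for a.e. }|z|<\rho/2.\label{almost}
\end{align}
Put
\[
a(z)=u^*(\bx)-u(\bx+z),\qquad b(z)=u_*(\by)-u(\by+z),\qquad J(z)=G(a(z),z)-G(b(z),z).
\]
The function $\phi=u_*(\by)+\La\,\omega(\cdot,\by)$ touches $u^*$ from above at $\bx$. In $B_{r/2}(\bx)$, both $(|x-\by|^2+\eta^2)^{1/2}$ and $D(x)$ are at least $r/2$ and comparable to their values at $\bx$. Their gradients are bounded by $1$ and their Hessians by $2/r$. So $r|\na\phi|+r^2|\na^2\phi|\le CM$ there. The same holds for $-u$ at $\by$. Adding the two inequalities given by Lemma \ref{touch}, we obtain, for $0<\de\le1/4$,
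\begin{equation}\label{upper}
\int_{|z|>\de r}J\,dz\le H^{p-1}+C\de^\ka g(M,r).
\end{equation}

\textit{Step II: The gain.}
Let $S=\{r<|z|<2r,\ z\cdot h\ge0\}$. Since $(n+2)r\le\rho/2$, \eqref{tele} and \eqref{growth} give, for a.e. $z\in S$,
\[
\sum_{j=0}^{n-1}(a-b)(z+jh)=nM-\big(u(\by+z+nh)-u(\by+z)\big)\ge nM-(4n)^\sg M\ge\frac{nM}2 .
\]
So one of these $n$ points $z+jh$ belongs to
\[
Z=\{z:\ r<|z|<(n+1)r,\ a(z)-b(z)\ge M/2\}.
\]
It follows that $|Z|\ge|S|/n\ge cr^N$. By \eqref{elem},
\begin{equation}\label{gain}
\int_ZJ\,dz\ge c\,g(M,r),
\end{equation}
with $c$ independent of $\de$.

\textit{Step III: The errors.}
Let $\de r<|z|<\rho/2$. Then $|a|,|b|\le C_\de M(|z|/r)^\sg$ by \eqref{growth}, and $b-a\le4M|z|/\rho$ by \eqref{almost}. Using \eqref{elem} and setting $|z|=rt$, we get
\begin{equation}\label{mid}
\int_{\de r<|z|<\rho/2}(-J)_+\,dz\le C_\de\sum_{(l,s)}\frac{M^{l-1}}{r^{ls}}\,\theta\int_\de^{1/\theta}t^{e-\sg}dt
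\le C_\de\,\theta^\sg\big(g(M,r)+g(\La,\rho)\big).
\end{equation}
The last inequality holds because $t^e\le\de^{-p}+\theta^{-e}$ on the interval of integration, while $\theta\int_0^{1/\theta}t^{-\sg}dt=\theta^\sg/(1-\sg)$ and $M^{l-1}r^{-ls}\theta^{-e}=\La^{l-1}\rho^{-ls}$.

For $|z|>\rho/2$, substitute $y=\bx+z$ in the first term of $J$ and $y=\by+z$ in the second. The points $y\in B_R$ contribute at most $2\int_{\rho/2<|z|<2}G(2H,z)\,dz\le CH^{p-1}\rho^{-ps_1}$ in modulus. For $y\notin B_R$, since $u^*(\bx)\ge u_*(\by)$, the combined integrand is at least
\[
\sum_{(l,s)}[u_*(\by)-u(y)]^{l-1}\big(|y-\bx|^{-N-ls}-|y-\by|^{-N-ls}\big)\ge-C\sum_{(l,s)}\frac{R\,(H+|u(y)|)^{l-1}}{|y|^{N+ls+1}} .
\]
Its integral over $\R^N\setminus B_R$ is at least $-Cg(H,R)$. As $H\ge1$ and $\rho\le R<1$, we conclude that
\begin{equation}\label{far}
\int_{|z|>\rho/2}J\,dz\ge-CH^{p-1}\rho^{-ps_1}.
\end{equation}

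\textit{Step IV: Conclusion.}
Since $\La\ge1$, $\rho,\theta\le1$ and $\sg(p-1)\le ps_1$,
\[
\tfrac12\,g(\La,\rho)\le\La^{p-1}\rho^{-ps_1}=M^{p-1}r^{-ps_1}\theta^{ps_1-\sg(p-1)}\le g(M,r).
\]
In particular $H^{p-1}\le H^{p-1}\rho^{-ps_1}\le(H/\La)\,g(M,r)$. Also $\theta^\sg\le2H/\La$ by \eqref{M}. Insert \eqref{gain}, \eqref{mid} and \eqref{far} in \eqref{upper} and divide by $g(M,r)$. This gives
\[
c\le C\de^\ka+C_\de H/\La .
\]
Choosing $\de$ with $C\de^\ka\le c/2$ yields $\La\le CH$.
\end{proof}

\subsection{Boundary regularity}\label{secbd}

Of the preceding results, this subsection uses only Lemmas \ref{smooth} and \ref{comp}. Of the regularity of $\partial\Om$, it uses only that every boundary point is touched by an exterior ball of a fixed radius $R_0$. Let $u$ and $\sg$ be as in Theorem \ref{thmbd}, and set $F=\|f\|_{L^\infty(\Om)}$.

\begin{Lemma}\label{half}
If $\sg\le s$, the limit
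\[
P(l,s)=\lim_{\de\to0}\int_{|z|>\de}\frac{[1-(1+z_N)_+^\sg]^{l-1}}{|z|^{N+ls}}\,dz
\]
exists and is nonnegative. It is positive if $\sg<s$.
\end{Lemma}

\begin{proof}
In polar coordinates the integral equals $\frac12\int_{\mathbb S^{N-1}}|\xi_N|^{ls}j_\sg(\de|\xi_N|)\,d\xi$, where
\[
j_\sg(\de)=\int_{|\tau-1|>\de}\frac{[1-\tau_+^\sg]^{l-1}}{|1-\tau|^{1+ls}}\,d\tau .
\]
By Lemma \ref{smooth} in dimension one, $j_\sg$ is bounded and $j_\sg(0+)$ exists. So it suffices to find the sign of $j_\sg(0+)$.

For $\sg=s$, substitute $\tau\mapsto1/\tau$ on $(1+\de,\infty)$. The leftover interval $(1-\de,\frac1{1+\de})$ has length at most $\de^2$ and contributes $O(\de^{l-ls})$. Hence
\[
j_s(0+)=\frac1{ls}+\int_0^1\frac{(1-\tau^s)^{l-1}(1-\tau^{s-1})}{(1-\tau)^{1+ls}}\,d\tau
=\frac1{ls}+\frac1{ls}\,\frac{(1-\tau^s)^l}{(1-\tau)^{ls}}\bigg|_{\tau=0}^{\tau=1}=0 .
\]
For $\sg<s$, concavity gives $1-\tau_+^\sg\ge\frac\sg s(1-\tau_+^s)$, and for $\tau<0$ the two sides equal $1$ and $\sg/s$. Therefore
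\[
j_\sg(0+)\ge(\sg/s)^{l-1}j_s(0+)+\frac{1-(\sg/s)^{l-1}}{ls}>0.\qedhere
\]
\end{proof}

\begin{Proposition}\label{barrier}
We have $|u|\le\Ga d^\sg$ a.e., with $\Ga=C(1+F)^{1/(p-1)}$.
\end{Proposition}

\begin{proof}
It suffices to bound $u$ from above. We apply Lemma \ref{comp} twice, with functions $\Psi\ge0$. For such $\Psi$ we have $E\subset\Om$ and $v=0$ outside $\Om$. If $\Psi$ is a constant $k>0$, then for small $\vep$
\[
L_\vep v\ge2\int_{|z|>\diam\Om}G(k,z)\,dz\ge ck^{p-1}\quad\text{in }E.
\]
Hence $u\le k$ for $k=C(1+F)^{1/(p-1)}$.

Next fix $\xi\in\partial\Om$, and put the origin at the centre of the exterior ball at $\xi$. For $0<\varrho<R_0$ take
\[
\Psi(x)=\Ga(|x|-\varrho)_+^\sg,\qquad\Ga\ge\max\{1,kt_0^{-\sg}\},
\]
where $t_0\in(0,1)$ will be chosen below. The function $\zeta$ does not change if $\Psi$ is replaced by the Lipschitz function $\max\{\Psi,\Ga(R_0-\varrho)^\sg\}$, so $\zeta\in\W_0(\Om)$. Since $u\le k$, for a.e. $x\in E$ the number $t=|x|-\varrho$ lies in $[R_0-\varrho,t_0]$. Fix such an $x$, and let $\de\le1/2$ and $\vep<\de(R_0-\varrho)$. In $B_{t/2}(x)$ we have $t|\na\Psi|+t^2|\na^2\Psi|\le C\Ga t^\sg$. We estimate
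\[
Q(l,s)=\int_{|z|>\vep}\frac{[v(x)-v(x+z)]^{l-1}}{|z|^{N+ls}}\,dz .
\]

\textit{Case (i): $s\ge\sg$, that is, $e\le-\sg$.}
Rotate so that $x$ lies on the positive $x_N$-axis. Then $\Psi(x+tz)=\Ga t^\sg A(z)_+^\sg$, where $A(z)=(|x+tz|-\varrho)/t$ satisfies
\[
|A(z)-1|\le|z|,\qquad0\le A(z)-(1+z_N)\le\min\Big\{2|z|,\frac{t|z|^2}{2R_0}\Big\}\le Ct^{1/2}|z|^{3/2}.
\]
By \eqref{elem},
\[
\big|[1-A(z)_+^\sg]^{l-1}-[1-(1+z_N)_+^\sg]^{l-1}\big|\,|z|^{-N-ls}\le Ct^{\sg/2}|z|^{e+\sg/2-N},
\]
which is integrable on $\{|z|>\de\}$. In $Q(l,s)$ we replace $v$ by $\Psi$ and $z$ by $tz$. We use the last estimate for $|z|>\de$. For $|z|<\de$ we apply Lemma \ref{smooth}, both to $\Psi$ and to $(1+z_N)^\sg$. The result is
\[
Q(l,s)\ge\Ga^{l-1}t^{e}\big(P(l,s)-C\de^\ka-C_\de t^{\sg/2}\big).
\]

\textit{Case (ii): $s<\sg$, that is, $e>-\sg$.}
This can occur only for $(l,s)=(q,s_2)$. The integrand of $Q$ is positive for $|z|>\diam\Om$. Lemma \ref{smooth} and the bound $|\Psi(x)-\Psi(x+z)|\le\Ga|z|^\sg$ give
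\[
Q(q,s_2)\ge-C\Ga^{q-1}\Big(t^e+\int_{t/2<|z|<\diam\Om}|z|^{e-N}dz\Big)\ge-C\Ga^{q-1}t^{-\sg}.
\]

We add the two terms. We use $\Ga\ge1$, $t\le1$ and, if $s_2\ge\sg$, the inequalities $P(q,s_2)\ge0$ and $e(q,s_2)\ge e(p,s_1)$. In both cases,
\[
L_\vep v(x)\ge2\Ga^{p-1}t^{e(p,s_1)}\big(P(p,s_1)-C\de^\ka-C_\de t^{\sg/2}-Ct^{p(s_1-\sg)}\big).
\]
By Lemma \ref{half}, $P(p,s_1)>0$. Choosing first $\de$ and then $t_0$ small, independently of $\xi$, $\varrho$ and $\Ga$, we get $L_\vep v\ge P(p,s_1)\Ga^{p-1}$ a.e. in $E$. So Lemma \ref{comp} gives $u\le\Psi$ for $\Ga=C(1+F)^{1/(p-1)}$. Letting $\varrho\to R_0$, we find $u(x)\le\Ga|x-\xi|^\sg$ a.e. Finally, let $\xi$ run over a countable dense subset of $\partial\Om$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmbd}}]
For $h\ne0$ let $u_h=u(\cdot+h)$ and $m(h)=\esssup_{\R^N}(u_h-u)$. By Proposition \ref{barrier}, $0\le m(h)\le2\|u\|_{L^\infty(\R^N)}\le C\Ga$. We claim that
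\begin{equation}\label{dyadic}
m(h)\le\tfrac12m(2h)+C\Ga|h|^\sg .
\end{equation}
Take any $k$ with $\max\{\frac12m(2h),\Ga|h|^\sg\}<k<m(h)$. If there is none, \eqref{dyadic} already holds. Set $w=u_h-u$ and $\zeta=(w-k)_+\not\equiv0$. By Proposition \ref{barrier}, $|w(x)|\le\Ga|h|^\sg$ for a.e. $x$ such that $x$ or $x+h$ lies outside $\Om$. Hence $|h|\le\diam\Om$, and both $\zeta$ and $\zeta(\cdot-h)$ belong to $\W_0(\Om)$. Testing \eqref{weak} with these two functions and subtracting, we get
\begin{equation}\label{diff}
\iint\big(G(u_h(x)-u_h(y),x-y)-G(u(x)-u(y),x-y)\big)(\zeta(x)-\zeta(y))\,dxdy\le2F\int\zeta .
\end{equation}
The first arguments of $G$ differ by $w(x)-w(y)$, so the integrand is nonnegative.

Let $Y=\{w\le\frac12m(2h)\}$. Since $w(y)+w(y+h)\le m(2h)$, for a.e. $y$ one of the points $y$ and $y+h$ lies in $Y$. Thus $|Y\cap B_{2|h|}(x)|\ge\frac12|B_{|h|}|$ for every $x$. In \eqref{diff}, keep only the pairs with $\zeta(x)>0$ and $y\in Y\cap B_{2|h|}(x)$. For these, $\zeta(y)=0$ and $w(x)-w(y)\ge k-\frac12m(2h)$. By \eqref{elem},
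\[
c\,\big(k-\tfrac12m(2h)\big)^{p-1}|h|^{-ps_1}\int\zeta\le2F\int\zeta .
\]
Therefore $k\le\frac12m(2h)+CF^{1/(p-1)}|h|^{ps_1/(p-1)}$. Since $\sg<\frac{ps_1}{p-1}$ and $|h|\le\diam\Om$, letting $k\to m(h)$ proves \eqref{dyadic}.

We apply \eqref{dyadic} to $h,2h,4h,\dots$ As $m$ is bounded, this gives
\[
m(h)\le C\Ga|h|^\sg\sum_{j\ge0}2^{-(1-\sg)j}\le C\Ga|h|^\sg\qquad\text{for all }h\ne0 .
\]
So the mollifications of $u$ are bounded by $C\Ga$ in $C^{0,\sg}(\R^N)$, and $u$ has a representative with the same bound.
\end{proof}

\end{document}
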